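\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Ends of Weingarten surfaces]{Classification of the ends of elliptic Weingarten surfaces with finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term at infinity of every end, embedded or not, of an elliptic Weingarten surface of minimal type with finite total curvature. The curvature relation need not be differentiable or uniformly elliptic. Under a Dini condition, which cannot be dropped, the decay rates form an explicit list, and all of them occur. We also prove that catenoidal ends have an axis and that embedded surfaces with two ends are rotational.
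\end{abstract}

\maketitle

\section{Introduction}\label{S1}
Let $\Sigma$ be a connected oriented $C^2$ surface immersed in $\R^3$, with principal curvatures $\kappa_1\geq\kappa_2$. We call $\Sigma$ an {\it elliptic Weingarten surface of minimal type}, or an {\it $f$-surface}, when
\begin{equation}\label{W}
\kappa_2=f(\kappa_1).
\end{equation}
Here $f:[0,L)\to\R$, $0<L\leq\infty$, $f(0)=0$, and for each $T<L$ there is $\Lambda\in(0,1)$ such that
\begin{equation}\label{E}
-\frac1\Lambda\leq\frac{f(t)-f(s)}{t-s}\leq-\Lambda,\qquad 0\leq s<t\leq T.
\end{equation}
Every $C^1$ function with $f(0)=0$ and $f'<0$ is allowed. The relation is {\it uniformly elliptic} if $L=\infty$ and $\Lambda$ does not depend on $T$.

For minimal surfaces, the Weierstrass representation describes all non-flat ends of finite total curvature. Such an end has a multiplicity $m$, its Gauss map has a local degree $n$, and its slope decays exactly like $|x|^{-n/m}$. If it is embedded, it is a graph
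\[
u(x)=d\log|x|+c+\frac{\beta\cdot x}{|x|^2}+O(|x|^{-2}),
\]
an expansion on which Schoen's characterization of the catenoid \cite{Sch} is based.

For other $f$, the rotational examples were studied in \cite{ST,FM}. General embedded ends were first treated by Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ}, for uniformly elliptic $f\in C^{1,1}_{loc}$. Write $a=-f'(0)$. By \cite[Theorem 1.3]{BGLZ}, a positive exterior graph with vertical limit normal either has a finite limit, or is asymptotic to a multiple of $|x|^{1-a}$ (if $a<1$) or of $\log|x|$ (if $a=1$). For $a=1$ that theorem also gives $u=d\log|x|+c+O(|x|^{-\alpha})$ for all $\alpha<1$. Under the same hypotheses, Benedetti \cite{Ben} obtained an expansion for the unbounded ends when $a<1$ and determined when the maximum principle at infinity holds. These expansions leave out the bounded ends when $a\neq1$, as well as the non-embedded ends.

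The purpose of this paper is to find the leading term of every end, assuming nothing on $f$ beyond \eqref{E}.

After the preliminaries of Section \ref{S2}, we prove in Section \ref{S3} a curvature estimate that does not need uniform ellipticity. It reduces the problem to multigraphs. Let $\Omega^m_R$ be the connected $m$-sheeted cover of $\{|x|>R\}\subset\R^2$. By an {\it end} we mean a nonconstant function $u$ on some $\Omega_R^m$ whose upward-oriented graph satisfies \eqref{W}, with $Du\to0$ at infinity.

\begin{theorem}\label{thS}
A complete non-flat $f$-surface with compact, possibly empty, boundary and finite total curvature is the union of a compact set and finitely many rotated graphs of ends. Every end has finite total curvature and satisfies
\begin{equation}\label{decay}
|Du|+|x||D^2u|=O(|x|^{-\alpha})
\end{equation}
for some $\alpha\in(0,1)$, and its Gauss map has a finite local degree $n\geq1$ at infinity. It is embedded near infinity if and only if $m=1$.
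\end{theorem}

For uniformly elliptic $f$ this is essentially known; see \cite{Wh} and \cite[Section 2]{BGLZ}. We call $(m,n)$ the {\it type} of the end.

In Section \ref{S4} we construct, from a linear $2\times2$ system of ODEs, the {\it models} of type $(m,n)$. They are functions $U$ whose Hessian never vanishes and has eigenvalues related by $\lambda_2=f(\lambda_1)$ near infinity. Up to additive constants, rotations and the scalings $U\mapsto s^2U(\cdot/s)$, there is one model if $m\neq n$. If $m=n$ there are two, both radial, one increasing and one decreasing.

The main results are proved in Sections \ref{S5} and \ref{S6}.

\begin{theorem}\label{thA}
For every end $u$ of type $(m,n)$ there are a model $U$ of type $(m,n)$ and $\delta>0$ such that
\begin{equation}\label{main}
|D^2u-D^2U|+|x|^{-1}|Du-DU|=O\big(|x|^{-\delta}|D^2U|\big).
\end{equation}
If $m\neq n$, then also $u=U+O(|x|^{2-\delta}|D^2U|)$.

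Conversely, for every $f$ and all $m,n\geq1$ there are ends of type $(m,n)$.
\end{theorem}

The rates become explicit if, for some $a>0$ and $T>0$,
\begin{equation}\label{Dini}
\int_0^T\frac{|f(t)+at|}{t^2}\,dt<\infty.
\end{equation}
This forces $a=-f'(0)$, and it holds whenever $f$ is $C^{1,\alpha}$ near $0$.

\begin{theorem}\label{thB}
Assume \eqref{Dini} and let $u$ be an end of type $(m,n)$. There is a solution $U_0$ of Pucci's equation $\lambda_2=-a\lambda_1$, whose gradient is nowhere zero and homogeneous of degree $-q$, such that
\[
Du=DU_0+o(|x|^{-q}),\qquad D^2u=D^2U_0+o(|x|^{-q-1}).
\]
The exponent satisfies
\begin{equation}\label{q}
\frac{(1+q)^2}{q}=\frac{(1+a)^2}{4a}\cdot\frac{(m+n)^2}{mn}.
\end{equation}
(i) If $m=n$, then $U_0$ is radial. One has $q=a$ if $U_0$ is increasing and $q=1/a$ if it is decreasing, and both cases occur.\\
(ii) If $m\neq n$, then $q-1$ has the sign of $n-m$, and $u=c+U_0+o(|x|^{1-q})$ for some $c\in\R$. Here $U_0$ is homogeneous of degree $1-q$ and changes sign exactly $2|m-n|$ times on $\{|x|=1\}\subset\Omega_0^m$.
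\end{theorem}

Condition \eqref{Dini} is also necessary when $f'(0)=-a$ and $f(t)+at$ has one sign near $0$. In particular, both Theorem \ref{thB} and \cite[Theorem 1.3]{BGLZ} fail for some $f\in C^1$; see Remark \ref{reD}.

Ends of type $(1,1)$ are the analogues of catenoidal ends. For them we go further, again for arbitrary $f$.

\begin{theorem}\label{thC}
For every end $u$ of type $(1,1)$ there are a rotational end $v$ of the same equation, a point $x_0\in\R^2$ and $\delta>0$ such that
\[
u(x)=v(|x-x_0|)+O\big(|x|^{-\delta}|v'(|x|)|\big).
\]
\end{theorem}

The remainder is smaller than the effect of moving $x_0$, so the axis is unique. For embedded ends we obtain the following strengthening of \cite[Theorem 1.3]{BGLZ}. As in that paper, $F\simeq G$ means that $F/G$ has a finite positive limit.

\begin{corollary}\label{co}
Assume \eqref{Dini}. Every end with $m=1$ satisfies exactly one of
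\[
\partial_ru\simeq|x|^{-a},\qquad -\partial_ru\simeq|x|^{-1/a},\qquad
u=u_\infty+|x|^{1-q}\big(\Phi(x/|x|)+o(1)\big).
\]
In the last case $q>\max\{a,1/a\}$ is given by \eqref{q} with $m=1$ and some $n\geq2$, and $\Phi$ changes sign exactly $2(n-1)$ times.

If $f(t)=-t+O(t^2)$, then $u=d\log|x|+c+\beta\cdot x/|x|^2+o(|x|^{-1})$ for some $c,d\in\R$ and $\beta\in\R^2$.
\end{corollary}

The proofs use the Hessian as the independent variable, which makes the equation asymptotically linear. This is inspired by the hodograph method for $p$-harmonic functions \cite{Ar,IM,Ja}, in which the independent variable is the gradient. On planar nodal sectors, the functions $U_0$ are the homogeneous solutions of Pucci's equation computed by Leoni \cite{Le}. We do not determine the best values of $\delta$.

Finally, the appendix shows that a complete embedded $f$-surface with finite total curvature and two ends is rotational. Espinar and Mesa \cite{EM} proved this for uniformly elliptic relations $\mathcal H=g(\mathcal H^2-\K)$ between the mean and Gaussian curvatures, with $g\geq0$ of class $C^1$. Those relations have $f'(0)=-1$.

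\section{Preliminaries}\label{S2}
We identify $x\in\R^2$ with $z=x_1+ix_2$. The Gauss map is $N$, the Gaussian curvature is $\K$, and $|\sigma|=\max|\kappa_i|$. Matrices carry the operator norm. The positive constants $C,\alpha,\gamma,\delta$ may change from line to line, and $F\asymp G$ means $C^{-1}G\leq F\leq CG$. Replacing $u$ by $-u$, or reversing the orientation, replaces $f$ by $\tilde f(t)=-f^{-1}(-t)$, which again satisfies \eqref{E}.

For a symmetric $2\times2$ matrix $M$ put
\[
\tau(M)=\tfrac14(M_{11}+M_{22}),\qquad \phi(M)=\tfrac14(M_{11}-M_{22}-2iM_{12}).
\]
The eigenvalues of $M$ are $2\tau\pm2|\phi|$, and $\tau(D^2u)=u_{z\bar z}$, $\phi(D^2u)=u_{zz}$. The principal curvatures of the graph of $u$ are the eigenvalues of $S(Du,D^2u)$, where
\[
S(p,M)=P(p)MP(p),\qquad P(p)=(1+|p|^2)^{-1/4}(I+p\otimes p)^{-1/2}.
\]

Given $T\in(0,L)$, the {\it truncation} of $f$ is the continuous function on $[0,\infty)$ that equals $f$ on $[0,T]$ and has slope $-1$ afterwards. With this function in place of $f$, define $h$ by $h\big((t-f(t))/4\big)=(t+f(t))/4$. Then $h(0)=0$, and $h$ is Lipschitz with constant $k_0=(1-\Lambda)/(1+\Lambda)<1$. Where $\kappa_1\leq T$, equation \eqref{W} reads
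\begin{equation}\label{Wh}
\tau(S)=h(|\phi(S)|),\qquad S=S(Du,D^2u).
\end{equation}

\begin{lemma}\label{leD}
Let $u,v$ define $f$-graphs over the same domain, with $|Du|,|Dv|\leq K$ and $\kappa_1\leq T$. Put $w=u-v$ and $\mu=\min\{|D^2u|,|D^2v|\}$. Then
\begin{equation}\label{lin}
a^{ij}w_{ij}+b^iw_i=0,\qquad C^{-1}I\leq(a^{ij})\leq CI,\quad|b|\leq C\mu,
\end{equation}
with measurable coefficients, and
\begin{equation}\label{bel}
|w_{z\bar z}|\leq k_1|w_{zz}|+C\mu|w_z|.
\end{equation}
The constants $C$ and $k_1<1$ depend only on $K$ and $\Lambda$.
\end{lemma}
\begin{proof}
Consider a point where, say, $\mu=|D^2v|$, and let $M=S(Du,D^2w)$. Then $S(Du,D^2u)-S(Dv,D^2v)=M+O(\mu|Dw|)$, so \eqref{Wh} gives $|\tau(M)|\leq k_0|\phi(M)|+C\mu|Dw|$. Hence $\tau(M)-\re(\eta\,\phi(M))+b\cdot Dw=0$ for some measurable $\eta,b$ with $|\eta|\leq k_0$ and $|b|\leq C\mu$. The first two terms equal $\operatorname{tr}(QM)$, where $Q$ has eigenvalues $(1\pm|\eta|)/4$. This is \eqref{lin} with $(a^{ij})=PQP$, and \eqref{bel} follows by writing \eqref{lin} in complex notation.
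\end{proof}

We use the basic theory of planar quasiconformal maps \cite{AIM}. These maps and their inverses are locally H\"older continuous and locally quasisymmetric. A quasiregular map is a holomorphic function of a quasiconformal one, and it satisfies interior H\"older and Caccioppoli estimates. We also need the representation theorem of Bers--Nirenberg and Bojarski \cite{BN,Bo}.

\begin{lemma}\label{leR}
Let $\Omega\subset\CC$ be a bounded domain and let $F\in W^{1,2}_{loc}(\Omega)$ be continuous, with $|F_{\bar z}|\leq k_1|F_z|+\beta|F|$, where $k_1<1$ and $\beta\in L^s(\Omega)$, $s>2$. Then $F=e^g\,H\circ\chi$. Here $\chi$ is a quasiconformal homeomorphism of $\CC$ with $|\chi_{\bar z}|\leq k_1|\chi_z|$, $H$ is holomorphic in $\chi(\Omega)$, and $\|g\|_{C^\alpha(\bar\Omega)}\leq C$. The constants $\alpha,C$ depend only on $k_1,s,\Omega$ and a bound for $\|\beta\|_{L^s}$. If $\beta=0$, one can take $g=0$.
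\end{lemma}

Lemma \ref{leD} applies locally to any two $f$-graphs. So their difference $w$ obeys the strong maximum principle and Hopf's boundary lemma. Unless $w$ is constant, the zeros of $w_z$ are isolated and have positive index. In particular, unique continuation holds. Taking $v=0$, we see that the Gauss map of a non-flat $f$-surface is open.

\section{Curvature estimates without uniform ellipticity}\label{S3}
The next lemma plays the role of Savin's small perturbation theorem \cite{Sa}, which requires a smoother operator than \eqref{Wh}. Its proof compares the surface with a rotational one by counting critical points, in the spirit of Finn and Osserman \cite{FO}. We write $\mathcal B_r(p)$ for intrinsic balls.

\begin{lemma}\label{leC}
There are $\eps_0,C>0$, depending only on $f$, with the following property. Let $\mathcal B_r(p)$ be relatively compact in the interior of an $f$-surface, and suppose that $|N-N(p)|\leq\eps$ in $\mathcal B_r(p)$, where $0<\eps\leq\eps_0\min\{1,r\}$. Then $|\sigma(p)|\leq C\eps/r$.
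\end{lemma}
\begin{proof}
Fix $T$ and $\Lambda$ as in \eqref{E}. For small $\eps_0$, a neighborhood of $p$ is a graph over the closed disk of radius $r/2$ in the tangent plane, with slope at most $2\eps$. Dilate it by the factor $\lambda=16\eps/(\Lambda r)$; we may assume $2\lambda\leq T$. We get a graph $u$ over $\bar B_\rho$, $\rho=8\eps/\Lambda$, with $Du(0)=0$ and $|u_z|\leq\Lambda\rho/8$. It satisfies \eqref{W} for $f_\lambda(t)=f(\lambda t)/\lambda$, and $f_\lambda$ satisfies \eqref{E} on $[0,2]$ with the same $\Lambda$. It suffices to prove that $|D^2u(0)|\leq1/\Lambda$.

Let $y$ solve
\[
y''=-(1+y'^2)^{3/2}f_\lambda\big(y^{-1}(1+y'^2)^{-1/2}\big),\qquad y(0)=1,\quad y'(0)=0.
\]
Then $v=1-\sqrt{y(x_2)^2-x_1^2}$ describes a piece of a rotational $f_\lambda$-surface. On a disk about $0$,
\[
v_z=\phi_0z+\tau_0\bar z+O(|z|^2),\qquad \phi_0=\tfrac14(1-f_\lambda(1)),\quad\tau_0=\tfrac14(1+f_\lambda(1)),
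\]
where the radius and the implied constant depend only on $\Lambda$. Note that $\phi_0-|\tau_0|\geq\Lambda/2$ and $\phi_0+|\tau_0|\leq1/(2\Lambda)$. For $\beta\in[0,2\pi]$ consider
\[
F_\beta(z)=\partial_z\big(v(e^{i\beta}z)-u(z)\big)=e^{2i\beta}\phi_0z+\tau_0\bar z-u_z+O(|z|^2).
\]
If $\eps_0$ is small, then
\begin{equation}\label{dom}
|F_\beta(z)-e^{2i\beta}\phi_0z|<\phi_0|z|\qquad\text{for }|z|=\rho.
\end{equation}
So $F_\beta$ has winding number $1$ on $\partial B_\rho$. All its zeros have positive index, and therefore the origin is its only zero.

It follows that the winding number of the loop $\beta\mapsto F_\beta(z)$ is the same for all $z\in\bar B_\rho\setminus\{0\}$. By \eqref{dom} it equals $2$. If $|D^2u(0)|>1/\Lambda$, there is a small $z$ such that $|u_z(z)|>|F_\beta(z)+u_z(z)|$ for all $\beta$. For this $z$ the winding number is $0$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thS}.} Approximate the immersion by a smooth one in the fine $C^2$ topology. This gives a smooth complete metric, comparable to the induced one, with finite total curvature. By Huber's theorem \cite{Hu}, the complement of a compact set in $\Sigma$ is a finite union of annuli, each quasiconformally equivalent to a punctured disk. Moreover, integration of the Jacobi equation up to the cut locus shows that balls of radius $r$ of the smooth metric that miss the boundary have area at most $(\pi+\frac12\int|\K|)r^2$. So the balls $\mathcal B_2(p)$ far from $\partial\Sigma$ have bounded area.

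We first prove that $|\sigma|\to0$ at infinity. Where $\kappa_1\leq T$ we have $|\K|\geq\Lambda|\sigma|^2$, and elsewhere $|\K|\geq\Lambda T|\sigma|$. Hence $|\sigma|\leq C(|\K|^{1/2}+|\K|)$, and
\[
\eta:=\int_{\mathcal B_2(p)}(|\sigma|+|\K|)\,dA\to0\qquad\text{as }p\to\infty.
\]
By the coarea formula there is $r\in(1,2)$ such that $N(\partial\mathcal B_r(p))$ has length at most $\eta$. The set $O=N(\mathcal B_r(p))$ is open and connected, it has area at most $\eta$, and $\partial O\subset N(\partial\mathcal B_r(p))$. Let $s_0$ be the supremum of the spherical distance to $N(p)$ on $O$. Each circle with center $N(p)$ and radius $s<s_0$ either meets $\partial O$ or lies in $O$. The radii of the first kind have measure at most $\eta$, and those of the second kind have measure at most $C\sqrt\eta$. Thus $s_0\to0$, and Lemma \ref{leC} gives $|\sigma(p)|\to0$.

Consequently $\kappa_1\leq T$ near each puncture, and $N$ has bounded dilatation there. So, up to conjugation, $N$ is a meromorphic function of a quasiconformal coordinate. Its image has finite area counted with multiplicity, and by Picard's theorem $N$ has a limit at the puncture. We rotate so that the limit is $(0,0,1)$.

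Near the puncture, the horizontal projection $z$ is now a local diffeomorphism that changes lengths by a bounded factor. Hence $z=H\circ\chi$, where $\chi$ is quasiconformal, $H$ is holomorphic in a punctured disk, $H'\neq0$, and $\int|dH|=\infty$ along every path tending to the puncture. By \cite[Lemma 9.6]{Os}, these properties imply that $H'$ has a pole. So $H$ has a pole of some order $m\geq1$, and $z=\zeta^{-m}$ in a suitable coordinate $\zeta$. Thus a neighborhood of the puncture is the graph of an end.

Now let $u$ be any end, and write $z=\zeta^{-m}$. For large $|x|$, Lemma \ref{leC} gives
\begin{equation}\label{hess}
|D^2u(x)|\leq C|x|^{-1}\sup_{|y|\geq|x|/2}|Du(y)|.
\end{equation}
So Lemma \ref{leD} applies near infinity with $v=0$, and $u_z$ is a quasiregular function of $\zeta$ that tends to $0$ as $\zeta\to0$. By Lemma \ref{leR},
\begin{equation}\label{gauss}
u_z=\chi_1(\zeta)^n
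\end{equation}
for some $n\geq1$ and some $\chi_1$ that is quasiconformal near $0$ with $\chi_1(0)=0$. Hence the total curvature is finite near infinity. The H\"older continuity of $\chi_1$ and \eqref{hess} give \eqref{decay}. Finally, if $m\geq2$, the function $u(\zeta)-u(e^{2\pi i/m}\zeta)$ has mean zero on each circle about $0$, and its zeros are self-intersections. \qed

\section{The model solutions}\label{S4}
From now on we fix $T$ and replace $f$ by its truncation. By \eqref{decay}, this does not change the class of ends near infinity. Put
\[
k(t)=h'(e^{-t}),\qquad t\in\R,
\]
a measurable function with $|k|\leq k_0$. Given $m,n\geq1$, set
\[
l=m+n,\qquad\TT=\R/2\pi l\mathbb Z,\qquad\mathcal N=\Big\{\frac jl-\frac12:j\in\mathbb Z\Big\},\qquad\nu_*=\frac ml-\frac12.
\]

We look for a function $U$ with $U_{zz}=e^{-\xi}$ and $U_{z\bar z}=h(e^{-t})$ at the point $z(\xi)$, where $\xi=t+i\theta$ and $(t,\theta)\in\R\times\TT$. The integrability condition is linear in $z$. Indeed, for $z\in W^{1,2}_{loc}$,
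\begin{equation}\label{closed}
d\big(e^{-\xi}dz+h(e^{-t})\,d\bar z\big)=ie^{-\xi}\,\mathcal Lz\;dt\wedge d\theta,\qquad
\mathcal Lz:=z_t+iz_\theta+ike^{i\theta}\bar z_\theta.
\end{equation}
If $z=e^{i\theta/2}(X+iY)$ with $X,Y$ real, then
\begin{equation}\label{XY}
e^{-i\theta/2}\mathcal Lz=\big[X_t-(1-k)(\tfrac12X+Y_\theta)\big]+i\big[Y_t-(1+k)(\tfrac12Y-X_\theta)\big].
\end{equation}
Separation of variables leads to the system
\begin{equation}\label{ode}
A'=(1-k)(\tfrac12A+\nu B),\qquad B'=(1+k)(\tfrac12B+\nu A).
\end{equation}
For $\nu=0$, let $(A_0,B_0)$ be the solution with $A_0(0)=B_0(0)=1$. The following lemma holds for every measurable $k$ with $|k|\leq k_0$.

\begin{lemma}\label{leO}
For $\nu\in\mathcal N\setminus\{0\}$, system \eqref{ode} has a unique positive solution $(A_\nu,B_\nu)$ on $\R$ such that $A_\nu(0)=1$ and $\varrho_\nu=B_\nu/A_\nu$ has bounded logarithm. Moreover:\\
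(i) $\varrho_\nu\asymp1$, with constants depending only on $k_0$ and $l$. Weak$^*$ convergence of $k$ implies locally uniform convergence of $\varrho_\nu$.\\
(ii) Let $\nu<\tilde\nu$ in $\mathcal N$, $G\in\{A_\nu,B_\nu\}$ and $\tilde G\in\{A_{\tilde\nu},B_{\tilde\nu}\}$. Then
\[
\frac{G(t)}{G(s)}\leq Ce^{-\gamma(t-s)}\frac{\tilde G(t)}{\tilde G(s)},\qquad s\leq t.
\]
If one of the two indices is fixed, $C$ and $\gamma$ can be chosen independent of the other.\\
(iii) If $|\nu|<1/2$ and $G\in\{A_\nu,B_\nu\}$, then $G'\asymp G$, and $G(t)\leq Ce^{(1-\gamma)(t-s)}G(s)$ for $s\leq t$.
\end{lemma}
\begin{proof}
The ratio $\varrho=B/A$ satisfies
\[
(\log\varrho)'=k+\nu\big((1+k)\varrho^{-1}-(1-k)\varrho\big).
\]
Since $|\nu|\geq1/(2l)$, there is $C=C(k_0,l)$ such that the right side has the sign of $\nu$ for $\varrho\leq1/C$ and the opposite sign for $\varrho\geq C$. So $[1/C,C]$ is forward invariant if $\nu>0$ and backward invariant if $\nu<0$. A limit of the solutions with $\varrho(-j\sgn\nu)=1$, $j\to\infty$, stays in this interval for all $t$. The right side is monotone in $\log\varrho$, with slope bounded away from zero. Hence two solutions with bounded logarithm coincide. The equation is affine in $k$, so the continuity in (i) follows from uniqueness and the Arzel\`a--Ascoli theorem.

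Put $\omega_\nu=\nu\varrho_\nu$ and $\omega_0=0$, so that $A_\nu'/A_\nu=(1-k)(\frac12+\omega_\nu)$. Suppose that $\nu,\tilde\nu$ have the same sign and $0<|\nu|<|\tilde\nu|$. The bounded function $D=\log(\omega_{\tilde\nu}/\omega_\nu)$ satisfies
\[
D'=(1+k)\frac{\tilde\nu^2e^{-D}-\nu^2}{\omega_\nu}-(1-k)\,\omega_\nu(e^D-1).
\]
For small $\eps>0$ we get $\sgn(\nu)D'\geq\eps$ wherever $D\leq\eps$. As $D$ is bounded on $\R$, it follows that $D\geq\eps$ everywhere. Together with (i), this shows that
\begin{equation}\label{gap}
\operatorname*{ess\,inf}_{\R}\big(A_{\tilde\nu}'/A_{\tilde\nu}-A_\nu'/A_\nu\big)>0\qquad\text{for all }\nu<\tilde\nu.
\end{equation}
The same holds for $B$, by the symmetry $(A,B,k)\mapsto(B,A,-k)$. For one of the two indices we have $A\asymp B$, so (ii) follows. The constants are uniform because the smallest gaps are those between neighbors in $\mathcal N$.

Finally, $A_{-1/2}=B_{-1/2}=1$, and $A_{1/2}+B_{1/2}$ is a multiple of $e^t$. So (iii) follows from \eqref{gap} and (ii).
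\end{proof}

For $\nu\in\mathcal N$ and $c\in\CC$ define the {\it mode}
\[
z_{\nu,c}(\xi)=e^{i\theta/2}\big(A_\nu(t)\re(ce^{i\nu\theta})+iB_\nu(t)\im(ce^{i\nu\theta})\big).
\]
It is defined on $\R\times\TT$, and $\mathcal Lz_{\nu,c}=0$ by \eqref{XY}. If $c\neq0$, it never vanishes, and it winds $l(\frac12+\nu)$ times around $0$ as $\theta$ runs over $\TT$.

A {\it model map} of type $(m,n)$ is a mode $z_*=z_{\nu_*,c}$ with $c\neq0$, where $c$ is required to be real or purely imaginary if $m=n$. A branch of $\log z_*$ lifts it to $\Omega_0^m$.

\begin{lemma}\label{leM}
For a model map, $\log z_*:\R\times\TT\to\CC/2\pi im\mathbb Z$ is a bi-Lipschitz homeomorphism. There is $U\in C^{2,1}_{loc}(\Omega^m_0)$, unique up to a constant, such that $DU\to0$ at infinity and
\begin{equation}\label{U}
U_{zz}(z_*(\xi))=e^{-\xi},\qquad U_{z\bar z}(z_*(\xi))=h(e^{-t}).
\end{equation}
It satisfies $|D^3U|\leq C|D^2U|/|x|$ and, for $s\geq1$,
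\begin{equation}\label{ray}
\frac{|D^2U(sx)|}{|D^2U(x)|}\quad\left\{
\begin{aligned}
&\leq Cs^{-1-\gamma}&&\text{in all cases};\\
&\leq Cs^{-2-\gamma}&&\text{if }m<n;\\
&\geq C^{-1}s^{-2+\gamma}&&\text{if }m>n.
\end{aligned}\right.
\end{equation}
\end{lemma}
\begin{proof}
If $m=n$, then $z_*=cG(t)e^{i\theta/2}$ with $G=A_0$ or $G=B_0$, and the first claim follows from Lemma \ref{leO}(iii).

Let $m\neq n$, and drop the index $\nu=\nu_*$. Since $z_{\nu,ce^{i\nu s}}(t,\theta)=e^{-is/2}z_{\nu,c}(t,\theta+s)$, a rotation and a scaling reduce us to $c=1$. Then $|z_*|\asymp G:=A$, and
\begin{align*}
\im(\bar z_*\,\partial_\theta z_*)&=\frac{AA'}{1-k}\cos^2\nu\theta+\frac{BB'}{1+k}\sin^2\nu\theta,\\
\im(\partial_t\bar z_*\,\partial_\theta z_*)&=\frac{A'^2}{1-k}\cos^2\nu\theta+\frac{B'^2}{1+k}\sin^2\nu\theta.
\end{align*}
By Lemma \ref{leO}, both are comparable to $|z_*|^2$, and $\log z_*$ is Lipschitz. The first formula shows that $(t,\arg z_*)$ are global bi-Lipschitz coordinates. The second shows that $\partial_t\log|z_*|\asymp1$ in these coordinates. This proves the first claim.

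So \eqref{U} defines a locally Lipschitz field of symmetric matrices, of size comparable to $e^{-t}$ at points of modulus comparable to $G(t)$. The bound on its derivative follows. The first line of \eqref{ray} follows from Lemma \ref{leO}(iii). The other two follow from
\[
\big(\log(e^{-t}AB)\big)'=\nu\big((1-k)\varrho+(1+k)\varrho^{-1}\big).
\]

By \eqref{closed}, the form $e^{-\xi}dz+h(e^{-t})d\bar z$ is closed on $\Omega_0^m$. It is $O(|z|^{-1-\gamma})$, so it has a unique primitive $p$ tending to $0$ at infinity. Since $p_{\bar z}$ is real, $2\re(p\,dz)$ is closed. The matrix field is symmetric under $z\mapsto\bar z$, so $p(\bar z)=\overline{p(z)}$. Hence the period of $2\re(p\,dz)$ equals its own negative, and this form has a primitive $U$.
\end{proof}

These functions $U$ are the {\it models} of type $(m,n)$. If $m=n$, then $U$ is radial and $U''-U'/r=4e^{-t}c^2/|c|^2$. So $U$ is increasing for imaginary $c$ and decreasing for real $c$. In both cases
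\begin{equation}\label{rot}
v'=U'/\sqrt{1-U'^2}
\end{equation}
defines a rotational end for large $r$, because the graph of $v$ has principal curvatures $U'/r$ and $U''$.

\section{Proof of main results: ends of arbitrary type}\label{S5}
We first show that the Hessian of an end is close to a coordinate.

\begin{lemma}\label{leH}
Let $u$ be an end of type $(m,n)$. A neighborhood of infinity in $\Omega_R^m$ has a quasiconformal parametrization $z=z(\xi)$ by a half-cylinder $\{t>t_0\}\subset\R\times\TT$, such that $z(t,\cdot)$ winds $m$ times around $0$ and
\begin{equation}\label{hodo}
|u_{zz}-e^{-\xi}|+|u_{z\bar z}-h(e^{-t})|\leq Ce^{-(1+\delta)t}.
\end{equation}
With $r(t)=\max_\theta|z(t,\theta)|$ and $\Pi_t=[t,t+1]\times\TT$, we have
\begin{equation}\label{Q}
|z|\asymp r(t)\ \text{ on }\Pi_t,\qquad\|z\|_{W^{1,2}(\Pi_t)}+\|z\|_{C^\alpha(\Pi_t)}\leq Cr(t).
\end{equation}
\end{lemma}
\begin{proof}
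Write $\phi=u_{zz}$ and $\tau=u_{z\bar z}$. Near infinity $|\tau|\leq k_1|\phi|$, so $|D^2u|\asymp|\phi|$. Apply \eqref{bel} to $u$ and its translates. The difference quotients $F$ of $u_z$ are locally bounded and satisfy $|F_{\bar z}|\leq k_1|F_z|+C|\phi||F|$. For a cutoff function $\eta$ we have $\|(\eta F)_z\|_{L^2}=\|(\eta F)_{\bar z}\|_{L^2}$, so they are bounded in $W^{1,2}_{loc}$. Hence $u\in W^{3,2}_{loc}$, and in the limit $|\partial_e\tau|\leq k_1|\partial_e\phi|+C|\phi|^2$ for every unit vector $e$. Since $2|\phi_{\bar z}|=2|\tau_z|=|D\tau|$ and $|\partial_e\phi|\leq|\phi_z|+|\phi_{\bar z}|$, we obtain
\[
|\phi_{\bar z}|\leq k_1|\phi_z|+C|\phi|^2.
\]
In the variable $\zeta=z^{-1/m}$, this is the inequality of Lemma \ref{leR} with $\beta=C|\phi||z'(\zeta)|$. By \eqref{decay}, $\beta\leq C|\zeta|^{m\alpha-1}$, which lies in $L^s$ for some $s>2$. Also $\phi\to0$ and $\phi\not\equiv0$. Therefore $\phi=e^g\chi(\zeta)^j$ for some $j\geq1$, where $\chi$ is quasiconformal near $0$, $g$ is H\"older continuous, and $\chi(0)=g(0)=0$.

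To find $j$, let $z=\rho e^{i\vartheta}$, $0\leq\vartheta\leq2\pi m$, with $\rho$ large. Then $\partial_\vartheta u_z=i(z\phi-\bar z\tau)$ has winding number $m-j$. On the other hand, the map $\chi_1$ of \eqref{gauss} traces a regular Jordan curve clockwise around $0$. By the theorem of turning tangents, $\partial_\vartheta u_z=n\chi_1^{n-1}\partial_\vartheta\chi_1$ has winding number $-n$. So $j=m+n=l$.

Define $\xi$ by $\chi=e^{-\xi/l}$. As $\chi^{-1}$ is H\"older continuous, $g$ and $Du$ are $O(e^{-\delta t})$. By \eqref{Wh}, $|\tau-h(|\phi|)|\leq C|Du|^2|\phi|$. This gives \eqref{hodo}. After increasing $t_0$, \eqref{Q} follows from the quasisymmetry of $\chi^{-1}$ and the interior estimates for quasiregular maps.
\end{proof}

The existence statement in Theorem \ref{thA} is the next lemma. Its proof adapts the fixed point method for nonlinear Beltrami equations in \cite[Chapter 8]{AIM}.

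\begin{lemma}\label{leE}
For all $m,n\geq1$ there is an end of type $(m,n)$.
\end{lemma}
\begin{proof}
Since $P(p)=I+O(|p|^2)$, the contraction principle solves \eqref{Wh} for $u_{z\bar z}$ when $|u_z|$ is small. The equation becomes $u_{z\bar z}=\Theta(u_z,u_{zz})$, where $\Theta$ is real, $\Theta(p,0)=0$, $\Theta(\bar p,\bar\phi)=\Theta(p,\phi)$, and
\begin{equation}\label{Theta}
|\Theta(p,\phi)-\Theta(\tilde p,\tilde\phi)|\leq k_1|\phi-\tilde\phi|+C|\phi||p-\tilde p|,\qquad k_1<1.
\end{equation}
We extend $\Theta$ to all $p\in\CC$ by retracting $p$ radially onto a small disk. For $p=\chi(\zeta)^n$ and $z=\zeta^{-m}$, the equation $p_{\bar z}=\Theta(p,p_z)$ reads
\[
\chi_{\bar\zeta}=\Psi(\zeta,\chi,\chi_\zeta),\qquad
\Psi(\zeta,\chi,y):=\frac{\overline{z'(\zeta)}}{n\chi^{n-1}}\,\Theta\Big(\chi^n,\frac{n\chi^{n-1}}{z'(\zeta)}\,y\Big).
\]
The function $\Psi$ is $k_1$-Lipschitz in $y$ and vanishes for $y=0$.

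Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms, and fix $s>2$ with $k_1\|\mathcal S\|_{L^s}<1$. Suppose that $\omega\in L^s$ is supported in $\bar B_1$ and $|\omega|\leq k_1|1+\mathcal S\omega|$. Then $\chi^\omega=\zeta+\mathcal C\omega-\mathcal C\omega(0)$ is, up to a constant, the principal solution of a linear Beltrami equation. So it is quasiconformal, and on $\bar B_1$ it satisfies a H\"older bound and $|\chi^\omega(\zeta)|\geq|\zeta|^K/K$, with constants independent of $\omega$.

Put $\eta=\min\{1,K|\chi|/|\zeta|^K\}$. Then $\eta\Psi$, extended by $0$ at $\chi=0$, is continuous in $\chi$. Given $\chi\in C(\bar B_1)$ with $\chi(\bar\zeta)=\overline{\chi(\zeta)}$, the equation
\[
\omega=(\eta\Psi)(\zeta,\chi,1+\mathcal S\omega)\qquad\text{in }B_1
\]
has a unique solution in $L^s(B_1)$, by contraction. By dominated convergence it depends continuously on $\chi$, and by uniqueness $\chi^\omega$ has the same symmetry as $\chi$. Schauder's theorem gives a fixed point $\chi=\chi^\omega$, and for it $\eta=1$.

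Thus $p=\chi^n\in W^{1,s}_{loc}(\Omega_1^m)$ solves $p_{\bar z}=\Theta(p,p_z)$. By \eqref{Theta}, its difference quotients satisfy $|F_{\bar z}|\leq k_1|F_z|+C|p_z||F|$. They are locally bounded in $L^2$, and hence in $C^\alpha$ by Lemma \ref{leR}. So $p\in C^1$. As in Lemma \ref{leM}, $2\re(p\,dz)$ is closed and, by symmetry, exact. Its primitive $u$ solves \eqref{Wh} near infinity and has $u_z=\chi^n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thA}.} It remains to prove the asymptotic estimates. Let $z(\xi)$ be given by Lemma \ref{leH}. We call a function $F$ {\it negligible} if $\|F\|_{L^2(\Pi_t)}\leq Ce^{-\delta t}r(t)$ for some $\delta>0$ and all large $t$. The goal is to find a model map $z_*$ such that $z-z_*$ is negligible.

\smallskip\noindent{\it Step 1: expansion in modes.} By \eqref{hodo} and \eqref{Q},
\begin{equation}\label{dp}
du_z=e^{-\xi}dz+h(e^{-t})\,d\bar z-ie^{-\xi}(E_1\,dt+E_2\,d\theta)
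\end{equation}
with $E_1,E_2$ negligible. We apply $d$ and use \eqref{closed}. In the sense of distributions, $\mathcal Lz=\partial_tE_2-E_2-\partial_\theta E_1+iE_1$. Put $\hat z=z-E_2$. Since $k$ does not depend on $\theta$,
\begin{equation}\label{hat}
\mathcal L\hat z=\partial_\theta E_3+E_4,\qquad E_3,E_4\text{ negligible}.
\end{equation}

Write $\hat z=e^{i\theta/2}(\hat X+i\hat Y)$ and $(\hat X,i\hat Y)=\sum_{\nu\in\mathcal N}V_\nu(t)e^{i\nu\theta}$. By \eqref{XY} and \eqref{hat}, $V_\nu$ is absolutely continuous and solves \eqref{ode} up to an error whose norm in $L^2(t,t+1)$ is at most $C(1+|\nu|)e^{-\delta t}r(t)$. There are unique functions $c_\nu(t)$ with
\[
2V_\nu=c_\nu\,(A_\nu,B_\nu)+\bar c_{-\nu}\,(A_{-\nu},-B_{-\nu}),
\]
that is, $\hat z=\sum_\nu z_{\nu,c_\nu(t)}$.

By a {\it component of index $\nu$} we mean the pair $(c,G)=(c_\nu,A_\nu)$ if $\nu\neq0$, and either of the pairs $(\re c_0,A_0)$, $(i\im c_0,B_0)$ if $\nu=0$. Its {\it size} is $|c|G$. For $\nu\neq0$, the vectors $(1,\varrho_\nu)$ and $(1,-\varrho_{-\nu})$ form a uniformly nondegenerate basis. So variation of constants gives, for every component,
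\begin{equation}\label{var}
\int_t^{t+1}|c'|\,G\,ds\leq C(1+|\nu|)e^{-\delta t}r(t).
\end{equation}

\smallskip\noindent{\it Step 2: the vertical period.} The form $\re(z\,du_z)=d\big(\re(zu_z)-u/2\big)$ is exact. With $z=e^{i\theta/2}(X+iY)$, an integration by parts gives, for almost every $t$,
\[
\re\int_\TT\big(e^{-\xi}zz_\theta+h(e^{-t})z\bar z_\theta\big)\,d\theta=-e^{-t}\int_\TT XY\,d\theta.
\]
Hence, by \eqref{dp},
\begin{equation}\label{period}
\int_t^{t+1}\Big|\int_\TT XY\,d\theta\Big|\,ds\leq Ce^{-\delta t}r(t)^2.
\end{equation}

\smallskip\noindent{\it Step 3: one component dominates.} We claim that one component $(c_*,G_*)$ of index $\nu_*$ has size comparable to $r(t)$ for large $t$, and that each of the others has size $o(r(t))$.

Let $t_j\to\infty$. By \eqref{Q}, along a subsequence $k(\cdot+t_j)\to k_\infty$ weakly$^*$ and $z(\cdot+t_j)/r(t_j)\to z_\infty$ locally uniformly in $\R\times\TT$. The limit never vanishes, it winds $m$ times around $0$, and
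\[
|z_\infty|\leq Ce^{C|t|},\qquad\max_\theta|z_\infty(0,\theta)|=1.
\]
For fixed $\nu$, the functions $V_\nu(\cdot+t_j)/r(t_j)$ are bounded in $W^{1,2}_{loc}$. So they converge locally uniformly to the Fourier coefficients of $z_\infty$, and these solve \eqref{ode} for $k_\infty$. Thus $z_\infty$ is a sum of modes for $k_\infty$ with constant coefficients. By Lemma \ref{leO}(i), the sizes of the components at $t_j$, divided by $r(t_j)$, converge to those of $z_\infty$ at $0$.

By Lemma \ref{leO}(i), $A_\nu'/A_\nu\to\pm\infty$ uniformly as $\nu\to\pm\infty$. So the growth bound leaves only finitely many modes in $z_\infty$. By Lemma \ref{leO}(ii), the one with the largest index dominates as $t\to+\infty$, and the one with the smallest index dominates as $t\to-\infty$. Both must therefore wind $m$ times, so both indices equal $\nu_*$. If $\nu_*=0$, then \eqref{period} shows that one of the two components of index $0$ vanishes.

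Since the sequence $t_j$ was arbitrary, the claim follows when $\nu_*\neq0$. When $\nu_*=0$, we have shown that the larger of the two sizes of index $0$ is comparable to $r(t)$ and the smaller is $o(r(t))$. Both are continuous, so they cannot change places for large $t$, and the claim follows again.

\smallskip\noindent{\it Step 4: rates.} By Step 3 and \eqref{var}, $\int_t^{t+1}|c_*'/c_*|\leq Ce^{-\delta t}$. Hence
\[
c_*(t)=c_\infty+O(e^{-\delta t}),\qquad c_\infty\neq0,\qquad r\asymp G_*.
\]
Then $z_*=z_{\nu_*,c_\infty}$ is a model map.

Let $(c,G)$ be a component of index $\nu\neq\nu_*$. If $\nu>\nu_*$, then $c(t)\to0$ by Step 3 and Lemma \ref{leO}(ii). By the same lemma,
\[
|c(t)|G(t)\leq G(t)\int_t^\infty|c'|\,ds\leq Cr(t)\int_t^\infty\frac{|c'|G}{r}\,ds.
\]
If $\nu<\nu_*$, we integrate from a fixed large $t_1$. Since $\|V_\nu\|_{W^{1,2}(t_1,t_1+1)}\leq C(1+|\nu|)$, we have $|c(t_1)|G(t_1)\leq C(1+|\nu|)$. Therefore
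\[
|c(t)|G(t)\leq Cr(t)\Big((1+|\nu|)e^{-\gamma t}+\int_{t_1}^te^{-\gamma(t-s)}\frac{|c'|G}{r}\,ds\Big).
\]
In both cases \eqref{var} gives $|c|G\leq C(1+|\nu|)e^{-\delta t}r(t)$, with $C$ and $\delta$ independent of $\nu$.

\smallskip\noindent{\it Step 5: conclusion.} If $\nu_*=0$, let $z^\circ$ be the contribution to $\hat z$ of the component of index $0$ other than $(c_*,G_*)$. Otherwise let $z^\circ=0$. We estimate $\hat z-z_*-z^\circ$ in $L^2(\Pi_t)$. Let $J\geq1$. By Step 4, the frequencies $|\nu|\leq J$ contribute at most $CJ^2e^{-\delta t}r(t)$. By the $W^{1,2}$ bound in \eqref{Q}, the others contribute at most $C(J^{-1}+e^{-\delta t})r(t)$. Taking $J=e^{\delta t/3}$, we find that $z-z_*-z^\circ$ is negligible.

If $\nu_*=0$, then \eqref{period} now gives $\int_{\Pi_t}|z_*||z^\circ|\leq Ce^{-\delta t}r(t)^2$. As $|z^\circ|\leq Cr\asymp|z_*|$, the function $z^\circ$ is negligible too. So $z-z_*$ is negligible in all cases. Interpolating with the H\"older bound in \eqref{Q}, we get
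\[
|z-z_*|\leq Ce^{-\delta t}|z_*|.
\]

Choose the branch of $\log z_*$ with $\log z-\log z_*=O(e^{-\delta t})$, and let $U$ be the corresponding model. By Lemma \ref{leM}, $z(\xi)=z_*(\xi')$ with $|\xi'-\xi|\leq Ce^{-\delta t}$. Comparing \eqref{U} with \eqref{hodo}, we obtain $|D^2u-D^2U|\leq Ce^{-\delta t}|D^2U|$ at $z(\xi)$. Since $e^{-t}\leq C/|z|$, this is the Hessian estimate in \eqref{main}.

The gradient estimate follows by integrating along rays from infinity, using \eqref{ray}. If $m<n$, then $|x||Du-DU|$ decays like a power. So $u-U$ has a limit, which we absorb in $U$, and a second integration from infinity gives the estimate for $u-U$. If $m>n$, we take $\delta<\gamma$ and integrate outwards from a fixed circle. \qed\bigskip

\noindent\textbf{Proof of Theorem \ref{thB}.} Put $k_a=(1-a)/(1+a)$ and $\eps(t)=e^th(e^{-t})-k_a$. If $(\kappa-f(\kappa))/4=e^{-t}$, then
\[
f(\kappa)+a\kappa=2(1+a)e^{-t}\eps(t).
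\]
So \eqref{Dini} says that $\eps\in L^1(0,\infty)$. Moreover $k=k_a+\eps-\eps'$. In particular $\eps$ is Lipschitz, and hence $\eps(t)\to0$ as $t\to\infty$.

If $m=n$, it follows that $\int_0^t(k-k_a)$ converges. Hence $B_0\simeq e^{\mu t}$ with $\mu=1/(1+a)$, and $A_0\simeq e^{\mu t}$ with $\mu=a/(1+a)$.

Let $m\neq n$. Write \eqref{ode}, with $\nu=\nu_*$, as $V'=(M_0+(k-k_a)M_1)V$, where $M_0,M_1$ are constant matrices. Then $W=e^{\eps M_1}V$ satisfies
\[
W'=e^{\eps M_1}(M_0+\eps M_1)e^{-\eps M_1}W=\big(M_0+O(|\eps|)\big)W.
\]
The eigenvalues of $M_0$ are $\mu$ and $1-\mu$, where
\[
\mu=\tfrac12+\sgn(\nu_*)\sqrt{\tfrac14k_a^2+(1-k_a^2)\nu_*^2}.
\]
The first has an eigenvector with positive entries, and the second has one with entries of opposite signs. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, every nonzero solution has the form $e^{\lambda t}(V_\infty+o(1))$, where $M_0V_\infty=\lambda V_\infty$ and $V_\infty\neq0$. For the positive solution $(A_{\nu_*},B_{\nu_*})$ we must have $\lambda=\mu$.

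In all cases, therefore, $z_*=(1+o(1))z_0$, where $z_0$ is a model map for the linear function $f(t)=-at$, and $z_0(t+s,\theta)=e^{\mu s}z_0(t,\theta)$. The Hessian of its model $U_0$ is homogeneous of degree $-1/\mu=:-q-1$. As in Step 5, $D^2U=D^2U_0+o(|x|^{-q-1})$. The expansions now follow from Theorem \ref{thA} by integration. The gradient $DU_0=-q^{-1}D^2U_0\,x$ never vanishes. The identity $\mu(1-\mu)=(1-k_a^2)(\frac14-\nu_*^2)$ is \eqref{q}, and $q>1$ exactly when $\mu<1/2$. Both cases in (i) occur by \eqref{rot}.

Finally, let $m\neq n$ and normalize $U_0$ to be homogeneous. At $z_0=e^{i\theta/2}(X+iY)$, Euler's identity gives
\[
q(q-1)U_0=D^2U_0(x,x)=2e^{-t}\big((1+k_a)X^2-(1-k_a)Y^2\big).
\]
Here $X$ and $Y$ are positive multiples of the cosine and the sine of $\nu_*\theta+\arg c$. This angle runs over an interval of length $\pi|m-n|$, so there are $2|m-n|$ changes of sign. \qed

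\begin{remark}\label{reD}
For the increasing radial model, $\kappa=U'/r$ satisfies $r\kappa'=f(\kappa)-\kappa$. Hence $-r\kappa'\asymp\kappa$ and
\begin{equation}\label{radial}
r\,\frac{d}{dr}\log(r^aU')=\frac{f(\kappa)+a\kappa}{\kappa}.
\end{equation}
Suppose that $f'(0)=-a$, that $f(t)+at$ has one sign near $0$, and that \eqref{Dini} fails. Then the rotational end \eqref{rot} has $v'=r^{-a+o(1)}$, while $r^av'$ tends to $0$ or $\infty$. So $v'$ is not comparable to any power of $r$. An example of class $C^1$ is $f(t)=-at+t/\log(1/t)$ for small $t$.
\end{remark}

\section{Proof of main results: embedded ends}\label{S6}
We locate the axis of an end by reflections. They are controlled at infinity by a principle of Phragm\'en--Lindel\"of type.

\begin{lemma}\label{leP}
Let $u$ be an end with $m=1$. There is $R_0$ with the following property. Let $x\mapsto x^*$ be the reflection in a line $\Gamma$, and let $\Omega$ be an open set on one side of $\Gamma$ on which $|x|,|x^*|\geq R_0$. If $u(x^*)\geq u(x)$ on $\partial\Omega$, then the same inequality holds in $\Omega$. The same is true for the opposite inequality.
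\end{lemma}
\begin{proof}
The function $w(x)=u(x^*)-u(x)$ satisfies \eqref{lin}. Let $\rho_1$ be the distance to $\Gamma$, and let $\rho_2\geq\rho_1$ be the distance to a fixed point of $\Gamma$. We have $\rho_1\leq\max\{|x|,|x^*|\}$, so \eqref{decay} gives $\rho_1|b|\leq CR_0^{-\alpha}$. With $\alpha$ as in \eqref{decay}, put $\beta=1-\alpha/2$ and $\Psi=\rho_1^\beta+\eta\rho_2^\beta$. Then
\[
a^{ij}\Psi_{ij}+b^i\Psi_i\leq\big(-C^{-1}+C\eta+CR_0^{-\alpha}\big)\rho_1^{\beta-2}<0\qquad\text{in }\Omega,
\]
provided $\eta>0$ is small and $R_0$ is large. So for $\eps>0$ the function $w+\eps\Psi$ has no interior minimum. It tends to $+\infty$ at infinity because $w=O(|x|^{1-\alpha})$. Hence it is nonnegative, and we let $\eps\to0$. The same argument applies to $-w$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thC}.} Let $U$ be the radial model given by Theorem \ref{thA}. Replacing $u$ by $-u$ if necessary, we assume $U'>0$. Then $U''<0$ and $|D^2U|\asymp U'/r$.

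Fix a unit vector $e$; all constants below are independent of $e$. For $y\cdot e>0$ put $y^*=y-2(y\cdot e)e$ and
\[
w_\lambda(y)=u(y+\lambda e)-u(y^*+\lambda e),\qquad\psi(y)=(y\cdot e)\,U'(|y|)/|y|.
\]
We claim that there is $\eps>0$ such that, for large $|y|$ and $|\lambda|\leq\eps|y|$,
\begin{equation}\label{slide}
\psi\leq\partial_\lambda w_\lambda\leq3\psi,\qquad|w_0|\leq C|y|^{1-\delta}\psi.
\end{equation}
Indeed, $\partial_\lambda w_\lambda-2\psi$ and $w_0$ have the form $F(y)-F(y^*)$, with $F=\partial_eu(\cdot+\lambda e)-\partial_eU$ and $F=u-U$ respectively. On the circle of radius $r=|y|$, Lemma \ref{leM} and \eqref{main} bound $|DF|$ by $C(\eps+r^{-\delta})U'/r$ and by $Cr^{-\delta}U'$ respectively. The shorter arc from $y$ to $y^*$ has length at most $\pi\,y\cdot e$, and \eqref{slide} follows.

So there is $\lambda(y)=O(|y|^{1-\delta})$ such that $w_\lambda(y)/\psi(y)$ lies between $\lambda-\lambda(y)$ and $3(\lambda-\lambda(y))$ for $|\lambda|\leq\eps|y|$. Let $\lambda^+(r)$ and $\lambda^-(r)$ be the supremum and the infimum of $\lambda(y)$ on the half-circle $|y|=r$, and let $D(r)=\lambda^+(r)-\lambda^-(r)$. By Lemma \ref{leP}, the functions $w_{\lambda^+(r)}$ and $-w_{\lambda^-(r)}$ are nonnegative in $\{|y|>r,\ y\cdot e>0\}$. Hence $\lambda^+$ is nonincreasing and $\lambda^-$ is nondecreasing.

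One of these two functions is at least $\frac12D(r)\psi$ at $y=2re$. It solves \eqref{lin} with $|b|\leq C/r$. By the Harnack inequality and Hopf's barrier \cite[Corollary 9.25 and Lemma 3.4]{GT}, it is at least $C^{-1}D(r)\psi$ on the whole half-circle $|y|=2r$. Therefore $D(2r)\leq(1-\frac1{3C})D(r)$. It follows that $\lambda(y)=\lambda_e+O(|y|^{-\delta})$, where $\lambda_e$ is bounded in $e$. If $\mathcal R_e$ is the reflection in the line $\{x\cdot e=\lambda_e\}$, this means that
\begin{equation}\label{refl}
u\circ\mathcal R_e-u=O\big(|x|^{-\delta}U'(|x|)\big).
\end{equation}

Let $x_0$ be the common point of the lines of two orthogonal directions, and move the origin to $x_0$. Since $|D^3U|\leq C|D^2U|/|x|$, estimate \eqref{main} remains valid with $U$ centered at the new origin. Now \eqref{refl} also holds with $-I$ in place of $\mathcal R_e$. So it holds for $(\mathcal R_e\circ(-I))^2$, which is the translation by $4\lambda_ee$. Since $\partial_ru/U'\to1$, evaluation at $x=re$ shows that $\lambda_e=0$ for every $e$. Any two points of a circle about the origin are exchanged by some $\mathcal R_e$. Hence
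\begin{equation}\label{osc}
\operatorname*{osc}_{\partial B_r}u=O\big(r^{-\delta}U'(r)\big).
\end{equation}

For $s$ near $1$, let $v_s$ be the rotational end \eqref{rot} associated with the model $s^2U(\cdot/s)$, normalized to vanish on a fixed large circle $\partial B_{R_1}$. If $s>1$, then $sU'(r/s)\geq sU'(r)$, so $\partial_r(u-v_s)<0$ near infinity. Thus on a large annulus $u-v_s$ cannot attain its maximum on the outer boundary. By the maximum principle, $\max_{\partial B_r}(u-v_s)$ is nonincreasing for $r\geq R_1$. Letting $s\downarrow1$, we get the same for $u-v_1$. Using $s<1$, we find likewise that $\min_{\partial B_r}(u-v_1)$ is nondecreasing. So there is a constant $c$ such that $u-v_1-c$ vanishes somewhere on every $\partial B_r$, $r\geq R_1$. By \eqref{osc}, the theorem holds with $v=v_1+c$. \qed\bigskip

\noindent\textbf{Proof of Corollary \ref{co}.} The three alternatives are Theorem \ref{thB} for $m=1$. Suppose that $f(t)=-t+O(t^2)$, so that $q=n$. If $n\geq2$, then $U_0$ is harmonic and homogeneous of degree $1-n$, which gives the expansion with $d=0$. If $n=1$, we may assume that $u$ is increasing. Then \eqref{radial} and \eqref{rot} give $v'=d/r+O(r^{-3})$, and the expansion follows from Theorem \ref{thC}, with $\beta=-d\,x_0$. \qed

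\section{Appendix}\label{S7}
We extend the two-end theorem of Espinar and Mesa \cite{EM} to all relations \eqref{W}--\eqref{E}. This includes relations whose rotational examples lie in a slab. As in \cite{Sch,EM}, the method is Alexandrov reflection.

\begin{theorem}\label{thT}
A complete embedded $f$-surface without boundary, with finite total curvature and two ends, is a surface of revolution.
\end{theorem}
\begin{proof}
By Theorem \ref{thS}, the surface $\Sigma$ is proper and its ends are graphs of sublinear growth. They are disjoint, so they are graphs over parallel planes, which we take horizontal. Over $\{|x|\geq R\}$, $\Sigma$ consists of two graphs $u_1>u_2$, each an end for $f$ or $\tilde f$. We take $R$ so large that Lemma \ref{leP} applies to both with $R_0=R$. The limits $L_i=\lim u_i\in[-\infty,\infty]$ exist, by Theorem \ref{thC} if $n=1$ and by \eqref{main} and \eqref{ray} if $n\geq2$. By the strong maximum principle, $L_2<x_3<L_1$ on $\Sigma$.

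Let $W$ be the closure of the component of $\R^3\setminus\Sigma$ that contains the regions above $u_1$ and below $u_2$. Fix a horizontal unit vector $e$, and let $*$ denote the reflection in the plane $P_\lambda=\{x\cdot e=\lambda\}$. Call $\lambda$ {\it good} if
\begin{equation}\label{good}
\big(W\cap\{x\cdot e>\lambda\}\big)^*\subset W.
\end{equation}
Over a point $x$ with $x\cdot e<\lambda$ and $|x|,|x^*|\geq R$, this inclusion says that $u_1(x^*)\geq u_1(x)$ and $u_2(x^*)\leq u_2(x)$. So by Lemma \ref{leP} it suffices to check \eqref{good} over the disk $\bar B_\rho$, for any one $\rho\geq R+2\max\{0,-\lambda\}$.

The heights of $\Sigma$ over $\bar B_R$ lie in a compact subset of $(L_2,L_1)$. Hence all large $\lambda$ are good, and very negative $\lambda$ are not. Let $\lambda_0$ be the smallest number such that every $\lambda\geq\lambda_0$ is good; it exists because $W$ is closed. There are values $\lambda_j\uparrow\lambda_0$ that are not good. So there are points $p_j\in W$ with $p_j\cdot e>\lambda_j$ whose reflections in $P_{\lambda_j}$ lie outside $W$ and over a fixed disk. These points are bounded, and we may assume $p_j\to p$.

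If $p\notin P_{\lambda_0}$, then $p$ and its reflection in $P_{\lambda_0}$ both lie in $\Sigma$. If $p\in P_{\lambda_0}$, then $p\in\Sigma$, and we claim that $e$ is tangent to $\Sigma$ at $p$. Otherwise, since $\lambda_0$ is good, $W$ is a subgraph in the direction $e$ near $p$, and the reflection of $p_j$ lies in $W$ for large $j$.

In both cases $\Sigma$ and its mirror image in $P_{\lambda_0}$ touch from one side with the same normal, at an interior or a boundary point of the half-space. By the strong maximum principle or Hopf's lemma, and unique continuation, they coincide.

Thus $\Sigma$ has a plane of symmetry orthogonal to each horizontal direction. A nonempty horizontal section of $\Sigma$ is compact, so all these planes contain the center of the smallest disk enclosing it. The reflections in them generate all rotations about the vertical line through that center.
\end{proof}

\end{document}
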